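\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\wt}[5]{W\!\left(\begin{matrix}#4&#3\\ #1&#2\end{matrix}\,\middle|\,#5\right)}
\newcommand{\bA}{\mathbf A}
\newcommand{\bU}{\mathbf U}
\newcommand{\bK}{\mathbf K}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{Exact surface free energy and critical behaviour of cyclic SOS models
and three-colourings with free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $L$-state cyclic solid-on-solid models on a strip whose boundary
heights are free to fluctuate. A one-parameter family of non-diagonal boundary
weights is shown to solve the reflection equations. The finite-size term in the
inversion identity is bounded in operator norm, and the zeros of the largest
eigenvalue near the physical strip are located. This determines the surface free
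energy, with an exponentially small error and without any analyticity assumption,
for every crossing parameter $\lambda=\ell\pi/L$ and every non-critical
temperature. The surface exponents $\alpha_s=2-L/2\ell$ and $\alpha_1=1-L/\ell$
follow, together with their amplitudes and the cases in which they are modified.
For $L=3$, $\ell=2$ one member of the family is exactly the free boundary of
Baxter's three-colouring problem with arbitrary colour activities. Its surface
partition function is obtained as an explicit algebraic function of the activities.
\end{abstract}

\section{Introduction}

A lattice model with boundaries has commuting transfer matrices when its bulk
weights satisfy the Yang-Baxter equation \cite{Baxter} and its boundary weights
satisfy the reflection equations \cite{Cherednik,Sklyanin}. For face models the
construction was developed in \cite{BPO,Zhou}. Surface free energies have since
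been calculated for many such models by the inversion relation method
\cite{Stroganov,Baxter82}. These calculations rest on two assumptions. A fused
transfer matrix is dropped from a functional relation, and the largest eigenvalue
is taken to have no zeros in a certain strip. For the Andrews-Baxter-Forrester
(ABF) models, O'Brien and Pearce \cite{OP} state both assumptions explicitly and
test the second numerically.

We are concerned with the cyclic solid-on-solid (CSOS) models \cite{KY,PS}. Zhou
and Batchelor \cite{ZB} found diagonal boundary weights for these models. Under
the two assumptions they obtained the surface free energy and the exponents
$\alpha_s=2-L/2\ell$ and $\alpha_1=1-L/\ell$. Diagonal weights hold the boundary
heights fixed. Non-diagonal weights are known for related SOS models
\cite{FHS,AK,BP}, and Behrend and Pearce \cite{BP} proposed using them to realise
genuinely free boundaries in the ABF models. Here we treat the CSOS models with
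fluctuating boundary heights, and we use neither assumption.

The case $L=3$, $\ell=2$ contains the problem of properly colouring the sites of
the square lattice with three colours of activities $z_1,z_2,z_3>0$. Baxter
\cite{Baxter70} found its bulk free energy in terms of the root $0\le t<1/3$ of
\begin{equation}
\frac{(1-3t^2)^3}{1-9t^2}=B^3,\qquad
B=\frac{z_1z_2+z_2z_3+z_3z_1}{3(z_1z_2z_3)^{2/3}} .\label{tdef}
\end{equation}
Rosengren \cite{Rosengren} studied it with domain wall boundaries. To our
knowledge the surface free energy for the ordinary free boundary has not been
found. We show that this boundary is integrable for all activities. If the
activities are not all equal, the partition function per row of a long strip $n$
sites wide is
\begin{equation}
\Lambda_n=(z_1z_2z_3)^{n/3}\,\kappa_b^{\,n}\,S\,\bigl(1+O(e^{-\gamma n})\bigr)
\label{col}
\end{equation}
for some $\gamma>0$. Here $\kappa_b$ is Baxter's partition function per site and
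\begin{equation}
S=\frac12+\frac1{\sqrt{2(1+\omega)}},\qquad
\omega=\left(\frac{16\,t^3}{(1+3t)(1-t)^3}\right)^{1/2}.\label{S}
\end{equation}

The paper is arranged as follows. In section 2 we give the boundary weights and
derive the functional relation for the transfer matrices. In section 3 we bound
its finite-size term and determine the largest eigenvalue; the result is
(\ref{main}). In section 4 we extract the surface critical exponents and prove
(\ref{col}) and (\ref{S}). Section 5 contains some closing remarks.

\section{CSOS models}

Let $L\ge3$, let $1\le\ell<L$ be coprime to $L$, and put $\lambda=\ell\pi/L$.
Note that $\lambda\ne\pi/2$. The nome is $p=e^{-\epsilon}$ with $0<p<1$, and the
model becomes critical as $p\to0$. We write $[u]=\vartheta_1(u,p)$ and
$\{u\}=\vartheta_4(u,p)$ for the standard theta functions. They satisfy
$[u+\pi]=-[u]$ and $\{u+\pi\}=\{u\}$, and both are multiplied by
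$-p^{-1}e^{-2iu}$ under $u\to u+i\epsilon$. Their conjugate modulus forms are
\begin{equation}
\left.\begin{matrix}[u]\\ \{u\}\end{matrix}\right\}
=\sqrt{\frac\pi\epsilon}\;e^{-(u-\pi/2)^2/\epsilon}\,
E\bigl(\pm e^{-2\pi u/\epsilon},e^{-2\pi^2/\epsilon}\bigr),\label{conj}
\end{equation}
where $E(z,x)=\prod_{n\ge1}(1-x^{n-1}z)(1-x^n/z)(1-x^n)$. We also set
\[
\rho_\eta(u)=\frac{[\eta+u][\eta-u]}{[\eta]^2},\qquad \rho=\rho_\lambda,\qquad
\phi(u)=\frac{[2u]}{[u]} .
\]

\subsection{Bulk face weights}

Fix a real $w_0$, and put $w_a=w_0+a\lambda$ and $g_a=\{w_a\}>0$. The non-zero
face weights are \cite{KY,PS}
\begin{gather}
\wt{a}{a\mp1}{a}{a\pm1}{u}=\frac{[\lambda-u]}{[\lambda]},\qquad
\wt{a\pm1}{a}{a\pm1}{a}{u}=\frac{\{w_a\pm u\}}{g_a},\notag\\
\wt{a\mp1}{a}{a\pm1}{a}{u}=\frac{\sqrt{g_{a-1}g_{a+1}}}{g_a}\,\frac{[u]}{[\lambda]} .
\label{W}
\end{gather}
They are symmetric about both diagonals. By inspection they satisfy
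\begin{align}
\wt abcdu&=\sqrt{\frac{g_ag_c}{g_bg_d}}\;\wt dcba{\lambda-u},\label{cross}\\
\wt abcd{u+i\epsilon}&=\mu(u)\,e^{i(h_b+h_d-h_a-h_c)}\,\wt abcdu,\label{qp}
\end{align}
with $\mu(u)=-p^{-1}e^{i(\lambda-2u)}$ and $h_a=w_a^2/2\lambda$.

Let $\mathcal H_n$ have an orthonormal basis labelled by the integer paths
$(a_0,\dots,a_n)$ with steps $\pm1$, two paths being identified if they differ by
a common shift that is a multiple of $L$. All our operators are defined on integer
paths and commute with this shift. The operator $X_j(u)$ changes $a_j$ to $c$ with
weight $\wt{a_j}{a_{j+1}}{c}{a_{j-1}}{u}$. It is a symmetric matrix, $X_j(0)=1$,
and the star-triangle and unitarity relations \cite{KY,PS} read
\begin{gather}
X_{j+1}(u-v)X_j(u)X_{j+1}(v)=X_j(v)X_{j+1}(u)X_j(u-v),\label{YB}\\
X_j(u)X_j(-u)=\rho(u).\label{unit}
\end{gather}
Define $V_j:\mathcal H_n\to\mathcal H_{n+2}$ by replacing the height $a=a_{j-1}$
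with the triple $(a,c,a)$ and summing over $c=a\pm1$ with weight
$\sqrt{g_c/g_a}$. Then
\begin{equation}
X_j(\lambda)=V_jV_j^T,\qquad V_j^TV_{j+1}=1,\qquad
X_{j+1}(u)V_j=X_j(\lambda-u)V_{j+1},\label{slide}
\end{equation}
the last relation being a restatement of (\ref{cross}).

\subsection{Boundary face weights}

A boundary triangle has an inner height $a$ and two outer heights $b,c=a\pm1$.
For $0<\xi<\pi$ we give it the weight $K(a;b,c\,|\,u;\xi)$, where
\begin{align}
K(a;a\pm1,a\pm1\,|\,u;\xi)&=\frac{\{w_a\pm u\}}{g_a},\notag\\
K(a;a\pm1,a\mp1\,|\,u;\xi)&=\frac{\sqrt{\{w_a+\xi\}\{w_a-\xi\}}}{g_a}\,
\frac{[u]}{[\xi]} .\label{K}
\end{align}
The surface coupling $\xi$ controls the weight of a change of boundary height.
At $\xi=\lambda$ these are the face weights with two opposite heights equal. For
every $\xi$ they obey (\ref{qp}) with $b=d$ equal to the inner height. We do not
claim that (\ref{K}) lies outside the general families of \cite{FHS,BP}, but we
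check its properties directly.

Let $K(u)$ act on the first height of a path, with the second as inner height.
It is symmetric and $K(0)=1$. The addition formula
\[
[\xi]^2\{w+u\}\{w-u\}-[u]^2\{w+\xi\}\{w-\xi\}=[\xi+u][\xi-u]\{w\}^2
\]
gives
\begin{equation}
K(u)K(-u)=\rho_\xi(u).\label{Kunit}
\end{equation}
The reflection equation is
\begin{equation}
X_1(u-v)K(u)X_1(u+v)K(v)=K(v)X_1(u+v)K(u)X_1(u-v).\label{RE}
\end{equation}
It says that the left side, $Y$, is symmetric. To prove this, fix $a_2=b$, put
$w=w_b$, and number the pairs $(a_0,a_1)$ as
\[
1=(b+2,b+1),\quad 2=(b,b+1),\quad 3=(b,b-1),\quad 4=(b-2,b-1).
\]
Then $K$ mixes $1$ with $2$ and $3$ with $4$, while $X_1$ mixes only $2$ with $3$.
The entries $Y_{14}$ and $Y_{41}$ consist of the same single product. Put $x=u-v$
and $y=u+v$, with $v$ real and generic. As a function of $u$, $Y_{12}-Y_{21}$ is a
linear combination of
\begin{gather*}
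[\lambda-x]\{w+\lambda+u\}[\lambda-y],\quad [\lambda-x][u]\{w+y\},\quad
\{w+x\}[u][\lambda-y],\\
\{w+x\}\{w+\lambda-u\}\{w+y\},\quad [x]\{w-\lambda+u\}[y].
\end{gather*}
Both $Y_{13}-Y_{31}$ and $Y_{23}-Y_{32}$ are linear combinations of
\begin{gather*}
[\lambda-x][u][y],\quad [x][u][\lambda-y],\quad [x]\{w+\lambda-u\}\{w+y\},\\
\{w-x\}\{w-\lambda+u\}[y],\quad \{w+x\}\{w+\lambda-u\}[y],\quad
[x]\{w-\lambda+u\}\{w-y\}.
\end{gather*}
Up to sign, each product consists of three factors $[u-u_i]$ or $\{u-u_i\}$.
In the first list $\sum u_i=\lambda-w$ and the number of factors $[\,\cdot\,]$ is
even. In the second list $\sum u_i=\lambda$ and that number is odd.

By (\ref{unit}) and (\ref{Kunit}), $Y$ is symmetric at $u=0$ and $u=\pm v$. Hence
each difference divided by $[u][u-v][u+v]$ is entire. Its modulus is doubly
periodic, so it is constant. In the first case it changes sign under $u\to u+\pi$.
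In the second it is multiplied by $e^{2i\lambda}\ne1$ under $u\to u+i\epsilon$.
The constant is therefore zero. The entries $(2,4)$ and $(3,4)$ follow from the
height reversal $w\to-w$, and (\ref{RE}) is proved.

Now take the arguments $(\lambda-u,u)$ in (\ref{RE}) and use
$X_1(\lambda)=V_1V_1^T$. For fixed $a_2$ this shows that the vectors
$X_1(\lambda-2u)K(\lambda-u)V_1$ and $K(u)V_1$ are proportional. Comparing their
components $1$ gives the boundary crossing relation
\begin{equation}
X_1(\lambda-2u)K(\lambda-u)V_1=\chi(u)K(u)V_1,\qquad
\chi(u)=\phi(u)\frac{[\lambda-u]}{[\lambda]} .\label{Kcross}
\end{equation}
The mirror images of (\ref{Kunit})--(\ref{Kcross}) hold at the other end of the
path. We write $K_+$ for the operator on the first height, with coupling $\xi_+$,
and $K_-$ for the operator on the last height, with coupling $\xi_-$.

\subsection{Transfer matrices}

The double-row transfer matrix on $\mathcal H_N$ has elements
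\begin{align}
\langle b|D(u)|a\rangle=\sum_{c_0,\dots,c_N}
&\frac{g_{c_0}}{\sqrt{g_{a_0}g_{b_0}}}\,K(c_0;a_0,b_0|\lambda-u;\xi_+)\,
K(c_N;a_N,b_N|u;\xi_-)\notag\\
&\times\prod_{j=0}^{N-1}\wt{a_j}{a_{j+1}}{c_{j+1}}{c_j}{u}
\wt{b_j}{b_{j+1}}{c_{j+1}}{c_j}{u}.\label{D}
\end{align}
It is symmetric, and its entries are non-negative for $0<u<\lambda$. The phases
in (\ref{qp}) cancel in each term, so
\begin{equation}
D(u+i\epsilon)=\mu(u)^{2N+2}D(u).\label{Dqp}
\end{equation}
In operator form $D(u)=V_1^TK_+(\lambda-u)U(u)V_1$, where on any $\mathcal H_n$
\[
U(u)=X_{n-N}(u)\cdots X_{n-1}(u)\,K_-(u)\,X_{n-1}(u)\cdots X_{n-N}(u).
\]
The rest of this section follows the arguments of \cite{Sklyanin,BPO}. We include
them because the explicit form of the finite-size term will be needed.

On $\mathcal H_{N+4}$ put $r_j(u,v)=X_j(u)X_{j+1}(v)$ and define
\begin{align*}
R(u,v)&=r_{N+2}\cdots r_4r_3, &
\bA(u,v)&=K_+(\lambda-u)X_1(2\lambda-u-v)K_+(\lambda-v),\\
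\bU(u,v)&=U(u)X_3(u+v)U(v), &
\bK(u,v)&=K_-(u)X_{N+3}(u+v)K_-(v).
\end{align*}
The operators $\bA$ and $X_1$ commute with $\bU$ and $X_3$. Applying (\ref{YB})
once in each column gives
\begin{gather}
X_{N+3}(u-v)R(u,v)=R(v,u)X_3(u-v),\label{XR}\\
\bU(u,v)=R(v,u)^T\,\bK(u,v)\,R(u,v).\label{URK}
\end{gather}
Together with (\ref{RE}) these imply
\begin{equation}
\begin{split}
X_3(u-v)\bU(u,v)&=\bU(v,u)X_3(u-v),\\
X_1(v-u)\bA(u,v)&=\bA(v,u)X_1(v-u).
\end{split}\label{exch}
\end{equation}
Let $\Omega=V_2V_1$. From (\ref{slide}), (\ref{unit}) and the evident relations
$V_3V_1=V_1V_1$, $V_1^TV_3=V_1V_1^T$, we have
\begin{equation}
X_1(z)\Omega=X_3(z)\Omega,\qquad
V_2^TX_1(2\lambda-z)X_3(z)V_2=\rho(z-\lambda)V_1V_1^T .\label{Om}
\end{equation}
Insert the second identity, with $z=u+v$, in the middle of $D(u)D(v)$. Since
$V_2$ commutes with $K_+$ and $U$,
\begin{equation}
\rho(u+v-\lambda)D(u)D(v)=\Omega^T\bA(u,v)\bU(u,v)\Omega .\label{DD}
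\end{equation}
Insert $X_3(v-u)X_3(u-v)=\rho(u-v)$ between $\bA$ and $\bU$. By (\ref{exch}) and
(\ref{Om}) the right side of (\ref{DD}) is symmetric in $u$ and $v$. Thus the
$D(u)$ commute. They have a real orthonormal eigenbasis independent of $u$, and
each eigenvalue $\Lambda(u)$ is entire and real on the real axis.

Finally, repeated use of (\ref{slide}) gives
\[
D(u)=V_{N+1}^TK_-(u)\tilde R(\lambda-u,u)K_+(\lambda-u)V_1,
\qquad \tilde R=r_N\cdots r_1 .
\]
In $\chi(u)D(\lambda-u)$ use (\ref{Kcross}) to create a factor $X_1(\lambda-2u)$
at the left boundary. Move it across $\tilde R$ by (\ref{XR}) and absorb it at the
right boundary by (\ref{Kcross}). The result is $\chi(u)D(u)$, so
\begin{equation}
D(u)=D(\lambda-u).\label{Dcross}
\end{equation}

\subsection{Fusion results}

Set $v=u+\lambda$ and drop the arguments $(u,v)$. From (\ref{slide}) and
(\ref{unit}),
\begin{equation}
r_j(u,v)V_j=\rho(u)V_{j+1},\qquad r_j(v,u)^TV_{j+1}=\rho(u)V_j .\label{rV}
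\end{equation}
From (\ref{Kcross}) and (\ref{Kunit}),
\begin{equation}
\bK V_{N+3}=\chi(-u)\rho_{\xi_-}(u)V_{N+3},\qquad
V_1^T\bA=\chi(u)\rho_{\xi_+}(u)V_1^T .\label{KV}
\end{equation}
Hence $\bU V_3=\chi(-u)\rho_{\xi_-}(u)\rho(u)^{2N}V_3$.

Let $\Pi_j$ be the orthogonal projection onto the range of $V_j$. It equals
$X_j(\lambda)$ divided by $(g_{a-1}+g_{a+1})/g_a$, where $a=a_{j\pm1}$. Thus
(\ref{slide}) and (\ref{Om}) give $\Pi_1\Omega=\Pi_3\Omega$ and
$\Omega^T\Pi_1\Omega=1$. It follows that
\[
\Omega^T\bA\Pi_3\bU\Omega=\Omega^T\Pi_1\bA\bU\Pi_3\Omega
=\chi(u)\chi(-u)\rho_{\xi_+}(u)\rho_{\xi_-}(u)\rho(u)^{2N}.
\]
Using (\ref{DD}) and (\ref{Dcross}) we arrive at the exact inversion identity
\begin{equation}
D(u)D(-u)=\rho(u)^{2N}F(u)+\frac{\Omega^T\bA(1-\Pi_3)\bU\Omega}{\rho(2u)},
\label{inv}
\end{equation}
where
\begin{equation}
F(u)=\phi(u)^2\,\frac{\rho(u)}{\rho(2u)}\,\rho_{\xi_+}(u)\rho_{\xi_-}(u).\label{F}
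\end{equation}

\section{Exact solution}

Fix $\epsilon_0>0$ and let $0<\epsilon\le\epsilon_0$. Below, $C$ and $\gamma$
denote positive constants that may change from line to line. They, and the
constants implied by $O$, may depend on $L,\ell,w_0,\xi_\pm,\epsilon_0$, but not
on $N$ or $\epsilon$. We put
\[
\delta=\tfrac14\min(\lambda,\pi-\lambda,\xi_\pm,\pi-\xi_\pm).
\]
By (\ref{conj}), any fixed product of the local operators of section 2 has norm at
most $e^{C/\epsilon}$ when its arguments are bounded.

\subsection{Finite-size corrections}

That the last term of an identity such as (\ref{inv}) should be exponentially
small is an old observation \cite{Pearce87,OP}. For the Heisenberg chain an
inversion identity is known in the Hilbert-Schmidt sense \cite{IMP}, but that does
not control a particular eigenvalue. We need a bound in operator norm.

Suppose first that $\lambda<\pi/2$, and put $P_j=X_j(-\lambda)$. If
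$a_{j-1}\ne a_{j+1}$, then $P_j$ acts as $[2\lambda]/[\lambda]>0$. If
$a_{j-1}=a_{j+1}=a$, it is a $2\times2$ block that annihilates the range of $V_j$
and has trace $(g_{a-1}+g_{a+1})/g_a>0$. So $P_j\ge0$, its kernel is the range of
$\Pi_j$, and its inverse $P_j^+$ on the orthogonal complement has norm at most
$e^{C/\epsilon}$.

Write $P=P_{N+3}$, keep $v=u+\lambda$, and define
\[
M(u)=PR(u,u+\lambda).
\]
By (\ref{XR}) and (\ref{URK}), $P_3\bU=R^TP\bK R$. By (\ref{KV}),
$P\bK=P\bK P^+P$. Therefore
\begin{equation}
(1-\Pi_3)\bU=P_3^+M^T\bK P^+M .\label{MM}
\end{equation}
We bound $M$ on the strip $|\re u|\le\lambda/2$, where $\rho$ has no zeros.

On the line $\re u=-\lambda/2$ we have $\bar u=-v$ and $\bar v=-u$. Then
(\ref{XR}) and (\ref{unit}) give
\[
R^\dagger PR=R(-v,-u)^TR(v,u)P_3=|\rho(u)|^{2N}P_3 .
\]
Hence $\|M(u)\|\le\|P\|\,|\rho(u)|^N$ on this line.

For the opposite line we use crossing. An entry of $M(u)$ is the partition
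function of two rows of faces, with bottom heights $a_0,\dots,a_N$, top heights
$b_0,\dots,b_N$ and end heights $c_0,c_N$ between them. Apply (\ref{cross}) to
every face of $R$, and use the symmetry of $P$ in $a_N$ and $b_N$. This gives
\[
M(u)^{b,a}_{c_0,c_N}=\sqrt{\frac{g_{a_0}g_{b_N}}{g_{a_N}g_{b_0}}}\;
M(-u)^{a,b}_{c_0,c_N}.
\]
Split $M$ into blocks by fixing the two end triples $(a_0,c_0,b_0)$ and
$(a_N,c_N,b_N)$, each up to a shift by a multiple of $L$. There are at most
$(4L)^2$ blocks. Each block of $M(u)$ is the transpose of a block of $M(-u)$ times
a factor at most $e^{C/\epsilon}$. So $\|M(u)\|\le e^{C/\epsilon}\|M(-u)\|$, and
\begin{equation}
\|M(u)\|\le e^{C/\epsilon}|\rho(u)|^N\qquad\text{for }\re u=\pm\lambda/2 .
\label{edge}
\end{equation}

Next we find zeros of $M$. By (\ref{rV}), $(1-\Pi_{j+1})r_j\Pi_j=0$. Thus $M$ is
unchanged if each $r_j$ is replaced by $(1-\Pi_{j+1})r_j$. Each of these $N$
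factors vanishes at $u=0$, since $r_j(0,\lambda)=X_{j+1}(\lambda)$. By (\ref{qp}),
under $u\to u+i\epsilon$ each entry of $M/\rho^N$ is multiplied by a constant
phase, which depends only on the four corner heights. So $M/\rho^N$ is bounded in
the strip and has a zero of order at least $N$ at every point $in\epsilon$,
$n\in\mathbb Z$.

The function $\tan(\pi u/2\lambda)$ has modulus one on both edges of the strip.
The maximum principle for bounded functions in a strip and (\ref{edge}) now give
\[
\|M(u)\|\le e^{C/\epsilon}|\rho(u)|^N\prod_{0\le n\le\epsilon_0/\epsilon}
\left|\tan\frac{\pi(u-in\epsilon)}{2\lambda}\right|^N .
\]
Let $|\re u|\le\delta$ and $|\im u|\le\epsilon$. The product has at least
$\epsilon_0/\epsilon$ factors, and the points $u-in\epsilon$ lie in a fixed compact
subset of the open strip. The product is therefore at most
$e^{-\gamma N/\epsilon}$. Also $|\rho(2u)|\ge e^{-C/\epsilon}$. From (\ref{inv})
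and (\ref{MM}) we conclude that
\begin{equation}
\bigl\|\rho(u)^{-2N}D(u)D(-u)-F(u)\bigr\|\le e^{(C-\gamma N)/\epsilon},
\qquad |\re u|\le\delta,\quad|\im u|\le\epsilon .\label{est}
\end{equation}

Now let $\lambda>\pi/2$. Use primes for the model with $\lambda'=\pi-\lambda$,
$w_0'=-w_0$ and the same $\xi_\pm$. Then $X_j'(-u)$ and $K_-'(-u)$ are $X_j(u)$ and
$K_-(u)$ with the off-diagonal entries negated, while
$K_+'(\lambda'+u)=K_+(\lambda-u)$. Hence
\[
\langle b|D'(-u)|a\rangle=i^{\sum_j(b_j-a_j)}\langle b|D(u)|a\rangle .
\]
If paths are identified under shifts by $4L$ instead of $L$, this is a unitary
equivalence. The proof of (\ref{est}) for $D'$ applies to that larger space, which
contains $\mathcal H_N$ as a subspace invariant under $D$. The functions $\rho$
and $F$ are unchanged by $\lambda\to\pi-\lambda$. So (\ref{est}) holds for every
$\lambda$.

\subsection{Solution of the inversion relation}

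Put $k_n=n\pi/\epsilon$ and
\[
H(k)=\frac{\sinh ku\,\sinh k(\lambda-u)}{k\sinh k\pi\,\cosh k\lambda},
\qquad H(0)=\frac{u(\lambda-u)}\pi .
\]
For $0<\eta<\pi$ define
\[
\log\kappa_\eta^\pm(u)=\frac\pi\epsilon\sum_{n\in\mathbb Z}(\pm1)^n
\cosh k_n(\pi-2\eta)\,H(k_n).
\]
The series converges for $\re u$ within $\min(\eta,\pi-\eta)$ of $[0,\lambda]$, and
is symmetric under $u\to\lambda-u$. Let $\rho^+_\eta=\rho_\eta$ and
$\rho_\eta^-(u)=\{\eta+u\}\{\eta-u\}/\{\eta\}^2$. Expanding the logarithm of
(\ref{conj}) gives
\[
\log\rho_\eta^\pm(u)=-\frac{2u^2}\epsilon
-4\sum_{n\ge1}(\pm1)^n\frac{\cosh k_n(\pi-2\eta)\sinh^2k_nu}{n\sinh k_n\pi}.
\]
Since $\sinh k(\lambda-u)-\sinh k(\lambda+u)=-2\cosh k\lambda\sinh ku$, it follows
that
\[
\kappa_\eta^\pm(u)\kappa_\eta^\pm(-u)=\rho_\eta^\pm(u).
\]

We also need the limit $\eta\to0$ of $\kappa^-_\eta$. Subtract from its series the
terms $(-1)^nn^{-1}e^{-2k_n\eta}(1-e^{-2k_nu}-e^{-2k_n(\lambda-u)})$, $n\ge1$,
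which sum to logarithms. What remains converges uniformly down to $\eta=0$ in the
strip
\[
\Sigma:\quad-\delta\le\re u\le\lambda+\delta .
\]
The logarithms contribute to $\kappa_0^-$ the factor $\zeta(u)/2$, where
\[
\zeta(u)=\bigl(1+e^{-2\pi u/\epsilon}\bigr)\bigl(1+e^{-2\pi(\lambda-u)/\epsilon}\bigr).
\]

The duplication formula $[2z]\propto[z][z+\frac\pi2]\{z\}\{z+\frac\pi2\}$ turns
(\ref{F}) into
\[
F=4\,\rho_{\xi_+}\rho_{\xi_-}\rho_\lambda\;
\frac{\rho^+_{\pi/2}\,\rho^-_{\pi/2}\,\rho^-_0}
{\rho^+_{\lambda/2}\,\rho^-_{\lambda/2}\,\rho^+_{(\pi+\lambda)/2}\,
\rho^-_{(\pi+\lambda)/2}} .
\]
Let $\kappa_b=\kappa^+_\lambda$, and let $\kappa_s$ be this expression with $4$
replaced by $2$ and each $\rho^\pm_\eta$ by $\kappa^\pm_\eta$. Explicitly, for
$0<\re u<\lambda$,
\begin{align}
\log\kappa_b(u)&=\frac\pi\epsilon\sum_{n\in\mathbb Z}\cosh k_n(\pi-2\lambda)\,H(k_n),
\label{kb}\\
\log\kappa_s(u)&=\log2+\frac\pi\epsilon\sum_{n\in\mathbb Z}
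\bigl(\Phi(k_n)+(-1)^n\Psi(k_n)\bigr)H(k_n),\label{ks}
\end{align}
where
\begin{align*}
\Phi(k)&=\cosh k(\pi-2\xi_+)+\cosh k(\pi-2\xi_-)+\cosh k(\pi-2\lambda)\\
&\qquad+1-\cosh k\lambda-\cosh k(\pi-\lambda),\\
\Psi(k)&=\cosh k\pi+1-\cosh k\lambda-\cosh k(\pi-\lambda).
\end{align*}
Both functions are symmetric under $u\to\lambda-u$, and
\begin{equation}
\kappa_b(u)\kappa_b(-u)=\rho(u),\qquad\kappa_s(u)\kappa_s(-u)=F(u).\label{kk}
\end{equation}
Separating the terms $n=0$ shows that throughout $\Sigma$
\begin{equation}
\kappa_b=e^{u(\lambda-u)/\epsilon+O(1)},\qquad
\kappa_s=\zeta(u)\,e^{2u(\lambda-u)/\epsilon+O(1)},\label{kO}
\end{equation}
where the terms $O(1)$ are analytic and have period $i\epsilon$.

\subsection{The largest eigenvalue}

Let $\Lambda(u)$ be any eigenvalue and put
$f=\zeta\Lambda/\kappa_b^{2N}\kappa_s$. By (\ref{Dqp}), (\ref{Dcross}) and
(\ref{kO}), $f$ is analytic in $\Sigma$, has period $i\epsilon$, is real on the
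real axis and satisfies $f(u)=f(\lambda-u)$. By (\ref{est}) and (\ref{kk}),
\begin{equation}
|f(u)f(-u)-\zeta(u)\zeta(-u)|\le\Delta^3\quad\text{for }|\re u|\le\delta,
\qquad\Delta=e^{(C-\gamma N)/\epsilon}.\label{ff}
\end{equation}
We take $N\ge N_0$, where $N_0$ is independent of $\epsilon$ and makes $\Delta$ as
small as is needed below.

The function $\zeta$ vanishes at $i\epsilon/2$, on the edge of the physical strip
$0\le\re u\le\lambda$, so we deal with this zero first. We work modulo $i\epsilon$.
For $|\re u|\le\delta$ the ratio $|\zeta(u)\zeta(-u)|/|\cosh(\pi u/\epsilon)|^2$
lies between positive constants. Hence $|\zeta(u)\zeta(-u)|\ge\gamma\Delta^2$
outside the disc $|u-i\epsilon/2|<\epsilon\Delta$. By (\ref{ff}) and Rouch\'e's
theorem, $f(u)f(-u)$ has exactly two zeros with $|\re u|\le\delta$, both in this
disc. So $f$ has exactly one, at $i\epsilon/2+x_0$ with $|x_0|<\epsilon\Delta$.
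Its uniqueness and the reality of $f$ show that $x_0$ is real. Put
\[
\Theta=\frac f{\zeta_0},\qquad
\zeta_0(u)=\bigl(1+e^{-2\pi(u-x_0)/\epsilon}\bigr)
\bigl(1+e^{-2\pi(\lambda-u-x_0)/\epsilon}\bigr).
\]
Then $\Theta$ is analytic in $\Sigma$, has the same symmetries as $f$, and has no
zeros within $\delta$ of either edge of the physical strip.

On the lines $\re u=\pm\delta$, and on the real axis, $\zeta_0/\zeta=1+O(\Delta)$.
So (\ref{ff}) gives $\Theta(u)\Theta(-u)=1+O(\Delta)$ on these two lines, and by
the maximum principle between them. Reality and crossing symmetry now give
\begin{equation}
|\Theta(u)|=1+O(\Delta)\qquad\text{for }\re u=0\text{ and }\re u=\lambda .
\label{Th}
\end{equation}

Fix a real $u\in(0,\lambda)$; the constants may now depend on $u$. There are two
cases. If $\Theta$ has no zero in the physical strip, the maximum principle
applied to $\Theta$ and $1/\Theta$ gives
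\begin{equation}
|\Lambda(u)|=\kappa_b^{2N}\kappa_s\,(1+O(\Delta)).\label{free}
\end{equation}
Otherwise $\Theta$ has a zero with $\delta<\re z<\lambda-\delta$. By periodicity it
then has at least $\epsilon_0/\epsilon$ such zeros with $|\im z|\le2\epsilon_0$.
For each of them divide $\Theta$ by
\[
\frac{\sin\bigl(\pi(u-z)/2\lambda\bigr)}{\sin\bigl(\pi(u+\bar z)/2\lambda\bigr)} .
\]
This factor has modulus one on both edges. At the fixed real $u$ its modulus is
bounded away from one, uniformly in $z$. The maximum principle gives
\begin{equation}
|\Lambda(u)|\le\kappa_b^{2N}\kappa_s\,(1+O(\Delta))\,e^{-\gamma/\epsilon}.
\label{zero}
\end{equation}

It remains to show that the first case occurs. Fix $N\ge N_0$ and consider
\[
\tau(\epsilon)=\frac{\|D(\lambda/2)\|}{\kappa_b(\lambda/2)^{2N}\kappa_s(\lambda/2)},
\qquad0<\epsilon\le\epsilon_0 .
\]
If some eigenvalue satisfies (\ref{free}), then $\tau=1+O(\Delta)$. If none does,
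then $\tau\le(1+O(\Delta))e^{-\gamma/\epsilon}$. For $N_0$ large these two ranges
are separated by a fixed interval. Since $\tau$ is continuous, the same
alternative holds for all $\epsilon\le\epsilon_0$.

We decide between them by letting $\epsilon\to0$. Modulo $\pi$ the $w_a$ are
spaced by $\pi/L\le\pi-\lambda$, so some $w_a$ lies in $[0,\pi-\lambda]$ modulo
$\pi$. In (\ref{D}) keep only the chequerboard configuration with heights $a$ and
$a+1$. It contributes to a diagonal entry, and all other terms are non-negative.
Using (\ref{conj}),
\[
\|D(\lambda/2)\|\ge\left(\frac{\{w_a+\lambda/2\}^2}{g_ag_{a+1}}\right)^{N+1}
=e^{(N+1)\lambda^2/2\epsilon+O(N)}.
\]
By (\ref{kO}) the denominator of $\tau$ has the same form. So $\tau$ stays bounded
away from zero as $\epsilon\to0$, which excludes the second alternative.

As $\epsilon_0$ was arbitrary, we have proved the following. \emph{Let $L\ge3$,
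let $\ell$ be coprime to $L$, let $w_0$ be real, and let $0<\xi_\pm<\pi$,
$0<p<1$ and $0<u<\lambda$. There is a $\gamma>0$ such that the largest eigenvalue
of $D(u)$ satisfies
\begin{equation}
\Lambda_{\max}(u)=\kappa_b(u)^{2N}\kappa_s(u)\bigl(1+O(e^{-\gamma N})\bigr)
\qquad\text{as }N\to\infty,\label{main}
\end{equation}
with $\kappa_b$ and $\kappa_s$ given by (\ref{kb}) and (\ref{ks}). Every other
eigenvalue either has the same asymptotic modulus or is smaller in modulus by a
factor bounded away from one.}

\section{Surface free energy and critical exponents}

The free energies are $f_b=-\log\kappa_b$ and $f_s=-\log\kappa_s$. The first is
the known bulk result \cite{KY,PS}. The second is independent of $w_0$. Changing
the sign of $p$ in the weights is the same as shifting $w_0$ by $\pi/2$, so $f_s$
extends to an even function of $p$. Its regular part is therefore a series in
$p^2$, and an odd power of $p$ is a true singularity.

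\subsection{Critical exponents}

Put $\nu=\pi/2\lambda=L/2\ell$, which is the correlation length exponent
\cite{PB}. Let $Y$ stand for $\Phi H$ or $\Psi H$. These functions are even and
smooth, tend to zero at infinity and have integrable derivatives. Poisson
summation gives
\begin{equation}
\frac\pi\epsilon\sum_n(\pm1)^nY(k_n)=\sum_m\int_{-\infty}^\infty
Y(k)e^{im\epsilon k}\,dk,\label{Poisson}
\end{equation}
with $m$ even for the upper sign and odd for the lower.

All poles of $Y$ lie in $(i/2\ell)\mathbb Z$ and have order at most two. On
horizontal lines midway between these points, $Y=O(1/|k|)$ and $Y'$ is integrable,
uniformly in the height of the line. The integrals with $m\ne0$ can therefore be
evaluated by residues, giving a convergent expansion in powers of $p$. A simple
pole at $k=iy$ contributes $4\pi i\,p^{my}\,\mathrm{Res}\,Y$ for each $m>0$. A
double pole gives an additional factor $\log p$.

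We have
\[
\Psi(k)=4\cosh\frac{k\pi}2\,\sinh\frac{k\lambda}2\,\sinh\frac{k(\pi-\lambda)}2 .
\]
So the zeros of $\sinh k\pi$ produce poles of $\Psi H$ only at even multiples of
$i$. In both sums these zeros alone give even integer powers of $p$. The
singularities come from the zeros of $\cosh k\lambda$, the first being $k=i\nu$.
For non-integer $\nu$,
\[
4\pi i\,\mathop{\mathrm{Res}}_{k=i\nu}H=\frac{4\sin(\pi u/\lambda)}{\sin\pi\nu},
\qquad\Psi(i\nu)=1+\cos\pi\nu-\sin\pi\nu .
\]
The leading singular term comes from $m=\pm1$ and is
\begin{equation}
f_s^{\rm sing}\sim4\left(1-\cot\frac{\pi\nu}2\right)\sin\frac{\pi u}\lambda\;p^{\nu}.
\label{fs}
\end{equation}
This also holds for odd integer $\nu$, where the pole of $\Psi H$ is still simple.
There are two exceptions, both with $\ell=1$.

If $L\equiv0\pmod4$ the pole is double, and
\[
f_s^{\rm sing}\sim-\frac8\pi\sin\frac{\pi u}\lambda\;p^\nu\log p .
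\]
If $L\equiv1\pmod4$, then $\Psi$ vanishes at every zero of $\cosh k\lambda$. The
first singular term is then
\[
-4\bigl(\cos\nu(\pi-2\xi_+)+\cos\nu(\pi-2\xi_-)\bigr)\sin\frac{\pi u}\lambda\;p^{L}.
\]
Similar exceptions occur in the ABF models \cite{OP}.

The couplings $\xi_\pm$ appear only in $\Phi$. The leading singular term of the
local internal energy thus comes from $m=\pm2$:
\begin{equation}
\left(\frac{\partial f_s}{\partial\xi_\pm}\right)^{\rm sing}\sim
-\frac{8\nu\sin\nu(\pi-2\xi_\pm)}{\sin\pi\nu}\,\sin\frac{\pi u}\lambda\;p^{2\nu}.
\label{e1}
\end{equation}
For integer $\nu$ the factor $1/\sin\pi\nu$ is replaced by
$(2/\pi)(-1)^\nu\log p$.

As in \cite{ZB}, the exponents are defined by the singular behaviour
$\partial_p^2f_s\sim p^{-\alpha_s}$ and
$\partial_p\partial_\xi f_s\sim p^{-\alpha_1}$. We obtain
\begin{equation}
\alpha_s=2-\frac L{2\ell},\qquad\alpha_1=1-\frac L\ell .\label{exp}
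\end{equation}
The first holds except when $\ell=1$ and $L\equiv1\pmod4$, where generically
$\alpha_s=2-L$. The second holds except at the finitely many $\xi_\pm$ for which
the amplitude in (\ref{e1}) vanishes. With $\alpha_b=2-L/\ell$, (\ref{exp}) gives
the scaling relations $\alpha_s=\alpha_b+\nu$ and $\alpha_1=\alpha_b-1$.

\subsection{Three-colourings with free boundaries}

Take $L=3$, $\lambda=2\pi/3$ and $u=\xi_\pm=\pi/3$. Heights modulo three are
colours, and every proper colouring of a rectangle lifts to integer heights. Here
$[\lambda-u]=[u]=[\xi]=[\lambda]$ and $\{w_a\pm\pi/3\}=g_{a\mp1}$. With
$\Gamma=g_1g_2g_3$, all the weights (\ref{W}) and (\ref{K}) factorise:
\[
\wt abcd{\frac\pi3}=\frac\Gamma{g_bg_d\sqrt{g_ag_c}},\qquad
K\Bigl(a;b,c\,\Big|\,\frac\pi3;\frac\pi3\Bigr)=\frac\Gamma{g_a^2\sqrt{g_bg_c}} .
\]
For the bulk weights this is the known reduction to colourings
\cite{PS,Rosengren}. The new point is that the triangles supply exactly the
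factors missing at the boundary sites.

Collect the powers of $g$ in (\ref{D}). An interior $c_j$ receives $g^{-3}$ from
its four faces. The site $c_N$ receives $g^{-1}$ from faces and $g^{-2}$ from its
triangle. The site $c_0$ receives $g^{-2}$ from faces, $g^{-2}$ from its triangle
and $g$ from the prefactor. In the same way every $a_j$ and $b_j$, including those
at the ends, receives $g^{-3/2}$. The total power of $\Gamma$ is $2N+2$. Therefore
\begin{equation}
D(\pi/3)=T^2,\qquad z_a=\Gamma/g_a^3,\label{TT}
\end{equation}
where $T$ acts on properly coloured rows of $n=N+1$ sites with free ends. Its
entries are $\prod_j\sqrt{z_{a_j}z_{c_j}}$ if $a_j\ne c_j$ for all $j$, and zero
otherwise. This is the transfer matrix of the colouring problem, normalised by
$z_1z_2z_3=1$.

We must check that every set of activities arises in this way. The function
$3B=(g_1^3+g_2^3+g_3^3)/\Gamma$ of $w_0$ has periods $\pi/3$ and $i\epsilon$ and at
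most one simple pole per cell. It is therefore constant. Setting $w_0=0$ gives
\begin{equation}
3B=\frac{s^3+2}s,\qquad s=\frac{\{0\}}{\{\pi/3\}} .\label{Bs}
\end{equation}
As $p$ runs from $0$ to $1$, $s$ passes continuously from $1$ to $0$. So $B$ takes
every value greater than one, and these are the values of $B$ for activities that
are not all equal.

For given $B>1$, the $1/z_a$ are the roots of $3Bx-x^2+1/x=z_1+z_2+z_3$. The left
side has exactly two critical points on $x>0$. There are three positive roots
precisely when $z_1+z_2+z_3$ lies between the two critical values, and at each end
of this interval two roots coincide. At $w_0=0$ and at $w_0=\pi/2$ two of the
$g_a$ coincide, the third being respectively smaller and larger. These are
therefore the two ends, and by continuity $w_0$ sweeps out the whole interval.

Thus, up to scale and permutation, (\ref{TT}) covers all positive activities that
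are not all equal. Equation (\ref{main}) now proves (\ref{col}), with
\[
\kappa_b=\kappa_b(\pi/3),\qquad S=\kappa_s(\pi/3)^{1/2}/\kappa_b(\pi/3).
\]

\subsection{The surface partition function in closed form}

Put $x=e^{-\pi^2/3\epsilon}$, $q=x^2$ and
\[
I_1(y)=\frac{1-y^2}{1+y+y^2},\qquad I_2(y)=\frac{1-y^2}{1+y^2},\qquad
I_3(y)=\frac{2(y-y^3)}{1+y^4}.
\]
Resolving the summands of (\ref{kb}) and (\ref{ks}) into partial fractions gives
\begin{align*}
\log\kappa_b&=-\tfrac16\log q+\sum_{n\ge1}\frac{I_2(q^n)-I_1(q^n)}n,\\
2\log S&=\log2+\sum_{n\ge1}\frac{I_3(x^n)+3I_1(x^n)-3I_1(q^n)}n\\
&\qquad+\sum_{n\ge1}\frac{(-1)^n}n\bigl(I_3(x^n)+3I_1(x^n)-2I_2(q^n)\bigr).
\end{align*}
In the second formula the constant parts of the summands cancel $\log2$. The
remaining terms in $I_1$ cancel among themselves, since only even $n$ survive in
$(1+(-1)^n)I_1(x^n)$. This leaves
\[
\log S=\sum_{n\ge1}\frac{q^n-q^{3n}}{n(1+q^{4n})}
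+2\sum_{n\ge1}\frac{(-1)^nq^{2n}}{n(1+q^{2n})}.
\]
With $\eta_j=q^{j/24}\prod_{n\ge1}(1-q^{jn})$ we obtain the products
\begin{gather}
\kappa_b=\frac{\eta_2^2\eta_3^3}{\eta_1\eta_4^4},\qquad
s=\frac{2\eta_1\eta_6^3}{\eta_2\eta_3^3},\label{eta}\\
S=\prod_{j\ge1}\frac{(1-q^{8j-5})(1-q^{8j-3})}{(1-q^{8j-7})(1-q^{8j-1})}
\left(\frac{1+q^{4j}}{1+q^{4j-2}}\right)^2,\label{Sprod}
\end{gather}
where the formula for $s$ follows from (\ref{conj}).

Let $\mathsf k(q)=\vartheta_2(0,q)^2/\vartheta_3(0,q)^2$ be the elliptic modulus.
The first factor in (\ref{Sprod}) is $q^{1/2}/G(q)$, where $G$ is the
Ramanujan-G\"ollnitz-Gordon continued fraction. The second is
$\mathsf k(q^2)^{1/2}/2q^{1/2}$. Ramanujan's identity \cite[ch.~19, Entry
1]{Berndt}, \cite{CH} states that
\[
\frac1{G(q)}-G(q)=\frac{2\vartheta_3(0,q^2)}{\vartheta_2(0,q^2)}
=\frac2{\mathsf k(q^2)^{1/2}} .
\]
Solving for $1/G$ gives $2S=1+\sqrt{1+\mathsf k(q^2)}$. By Landen's transformation
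$1+\mathsf k(q^2)=2/(1+\omega)$, where $\omega^2=1-\mathsf k(q)^2$. This is the
first formula in (\ref{S}), and it remains to express $\omega$ in terms of $t$.

Let $\alpha=\mathsf k(q)^2$, $\beta=\mathsf k(q^3)^2$ and $z=\vartheta_3(0,q)^2$.
Define $\sigma\in(0,1)$ by $z/\vartheta_3(0,q^3)^2=1+2\sigma$. The modular equation
of degree three \cite[ch.~19, Entry 5]{Berndt} is
\[
\alpha=\frac{\sigma(2+\sigma)^3}{(1+2\sigma)^3},\qquad
\beta=\frac{\sigma^3(2+\sigma)}{1+2\sigma},
\]
so that
\[
1-\alpha=\frac{(1+\sigma)(1-\sigma)^3}{(1+2\sigma)^3},\qquad
1-\beta=\frac{(1+\sigma)^3(1-\sigma)}{1+2\sigma}.
\]
Jacobi's formulas \cite[ch.~17, Entry 12]{Berndt} are
\[
\eta_1^{24}=\frac{z^{12}\alpha(1-\alpha)^4}{2^4},\quad
\eta_2^{24}=\frac{z^{12}\alpha^2(1-\alpha)^2}{2^8},\quad
\eta_4^{24}=\frac{z^{12}\alpha^4(1-\alpha)}{2^{16}} .
\]
The first two give $\eta_3$ and $\eta_6$ on replacing $(z,\alpha)$ by
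$(z/(1+2\sigma),\beta)$. Substituting in (\ref{eta}),
\[
s^3=\frac{4\sigma}{(1+\sigma)^2},\qquad
\kappa_b^2=\frac{2^{10/3}(1+\sigma)^{8/3}}{\sigma^{1/3}(2+\sigma)^3}.
\]
Put $\sigma=(1-3t)/(1+3t)$ with $0<t<1/3$. Then $s^3=1-9t^2$, and (\ref{Bs})
becomes (\ref{tdef}). The left side of (\ref{tdef}) is increasing on this
interval, so $t$ is Baxter's parameter. Finally
\[
\kappa_b^2=\frac{64(1-9t^2)^{2/3}}{27(1+t)^3(1-3t)},\qquad
\omega^2=1-\alpha=\frac{16t^3}{(1+3t)(1-t)^3}.
\]
The first formula is Baxter's \cite{Baxter70}. The second completes the proof of
(\ref{S}).

As the activities approach equality we have $t^4\simeq(B^3-1)/27$ and
$t^2\simeq p$, and
\[
S=\frac{1+\sqrt2}2-\sqrt2\,t^{3/2}+O(t^3).
\]
The singularity $p^{3/4}$ gives $\alpha_s=5/4$, and its amplitude agrees with
(\ref{fs}).

The opposite limit provides an independent check. For $z_1\to\infty$ one
sublattice takes colour $1$, and the other takes colours $2$ and $3$
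independently. Recolouring a site of the first sublattice that has $d$ neighbours
has relative weight
\[
\frac{z_2z_3^d+z_3z_2^d}{z_1(z_2+z_3)^d}.
\]
The two boundaries together contain on average one such site per row, with $d=3$
instead of $d=4$. The difference of the two weights is
$z_2^2z_3^2/z_1(z_2+z_3)^3$. To leading order this equals $1/27B^3\simeq q$, in
agreement with $S=1+q+O(q^2)$ from (\ref{Sprod}).

\section{Discussion}

We have determined the surface free energy of all the CSOS models with the
fluctuating boundaries (\ref{K}), and of weighted three-colourings with free
boundaries. Beyond the bulk star-triangle and unitarity relations, the only cited
inputs to the proofs are classical theta function identities. The two usual
assumptions of the inversion relation method are replaced by the estimate
(\ref{est}) and by the continuity argument of section 3.3.

The exponents (\ref{exp}) are those proposed by Zhou and Batchelor \cite{ZB} for
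fixed boundary heights. The value of $\alpha_1$ does, however, depend on the kind
of boundary coupling. In (\ref{ks}) the alternating sum is independent of
$\xi_\pm$, and this is why (\ref{e1}) is of order $p^{2\nu}$. The series in
\cite{ZB} instead contains an alternating sum that depends on $w_b+\xi_+$, where
$b$ is the fixed height. By (\ref{Poisson}) it gives a term proportional to
$p^\nu\cos\nu(\pi-2w_b-2\xi_+)$. Taken at face value, that series therefore gives
$\alpha_1=1-\nu$ for generic $\xi_+$. The scaling relation $\alpha_1=\alpha_b-1$
is realised by the present weights, in which $\xi$ does not favour one boundary
height over another.

Our results concern $0<p<1$. The error in (\ref{main}) is not uniform as $p\to0$,
and we have not treated the critical point itself. We have also not counted the
asymptotically degenerate leading eigenvalues or calculated corner free energies.
It would be of interest to extend the method to the fused CSOS models and to more
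general non-diagonal boundary weights.

\end{document}
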